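\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\srt}{\mathsf{SRT}}
\newcommand{\fs}{\mathsf{FS}}
\newcommand{\ts}{\mathsf{TS}}
\newcommand{\cac}{\mathsf{CAC}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\semo}{\mathsf{SEM}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The joint strength of the free set theorem and the chain-antichain principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The free set theorem for pairs ($\fs^2$) and the chain-antichain principle ($\cac$) are both strictly weaker than Ramsey's theorem for pairs ($\rt^2_2$). Cholak, Giusto, Hirst and Jockusch asked whether their conjunction implies $\rt^2_2$. We show that it does not. More precisely, there is an $\omega$-model of $\cac$, weak K\"onig's lemma, the free set theorem for all exponents and the thin set theorem for pairs and three colors, in which the stable Erd\H{o}s-Moser theorem fails. The proof uses a fairness property in the style of Patey's separation of $\rt^2_2$ from the tree theorem for pairs. Its preservation rests on the Ramsey theorem for finite ordered graphs.
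\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem can be weakened in two ways. One may ask less of the solution, as the free set and thin set theorems do. One may also keep full homogeneity and restrict the colorings, as the chain-antichain principle does. This paper shows that the two kinds of weakening, taken together, do not give back Ramsey's theorem for pairs.

We compare these statements in reverse mathematics, over the base theory $\rca$. See~\cite{Simpson} for background. Our separation holds in an \emph{$\omega$-model}, that is, a model with standard integers whose sets form a Turing ideal.

\subsection{Free sets and thin sets}

The statement $\rt^2_2$ says that every coloring $f:[\omega]^2\to 2$ is constant on the pairs of some infinite set. Its restriction to \emph{stable} colorings, those for which $\lim_y f(x,y)$ always exists, is written $\srt^2_2$.

\begin{definition}[Free set and thin set theorems]
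$\fs^n$ says that for every $g:[\omega]^n\to\omega$ there is an infinite set $H$ such that $g(\sigma)\notin H\setminus\sigma$ for all $\sigma\in[H]^n$. We write $\fs$ for $(\forall n)\fs^n$. $\ts^n_k$ says that for every $g:[\omega]^n\to k$ there is an infinite set $H$ such that $g([H]^n)\neq k$.
\end{definition}

These statements go back to Friedman. Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ} proved that $\rt^2_2$ implies $\fs^2$. Wang~\cite{Wang} proved that $\fs$ does not imply arithmetic comprehension. Patey~\cite{PateyWeak} used preservation of hyperimmunity to show that $\fs$ does not imply $\rt^2_2$, even with cohesiveness and weak K\"onig's lemma ($\wkl$).

\subsection{Partial orders and tournaments}

\begin{definition}[Chain-antichain and Erd\H{o}s-Moser]
$\cac$ says that every infinite partial order has an infinite chain or an infinite antichain. A set $H$ is \emph{transitive} for $f:[\omega]^2\to2$ if it has no elements $x<y<z$ with $f(x,y)=f(y,z)\neq f(x,z)$. $\emo$ says that every $f:[\omega]^2\to2$ has an infinite transitive set, and $\semo$ is its restriction to stable colorings.
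\end{definition}

Hirschfeldt and Shore~\cite{HS} separated $\cac$ from $\rt^2_2$ with a model containing no diagonally non-computable function. Their argument cannot be combined with the hyperimmunity argument. Indeed, both $\fs^2$ and $\wkl$ yield diagonally non-computable functions (see~\cite{Rice}), while $\cac$ fails in the model of~\cite{PateyWeak}.

Cholak, Giusto, Hirst and Jockusch~\cite{CGHJ} asked whether $\fs^2+\cac$ implies $\rt^2_2$. Since $\emo+\cac$ implies $\rt^2_2$ by Bovykin and Weiermann~\cite{BW}, a negative answer requires that $\fs^2$ does not imply $\emo$. This partial result is due to Liu and Patey~\cite{LP}, and is the closest earlier work. They showed that $\emo$ follows neither from $\fs^n$, nor from $\ts^n_k$ when $k$ is sufficiently large. We answer the question itself.

\begin{theorem}[Main result]\label{thm:main}
There is an $\omega$-model of $\wkl+\cac+\fs+\ts^2_3$ in which $\semo$ fails. In particular, this conjunction implies none of $\emo$, $\srt^2_2$ and $\rt^2_2$ over $\rca$.
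\end{theorem}

The number of colors in $\ts^2_3$ is optimal, since $\ts^2_2$ is $\rt^2_2$. For each $n$, the model also satisfies $\ts^n_k$ for all large $k$. Towsner~\cite{Towsner} obtained separations among the consequences of $\cac$ in the presence of $\wkl$, but we know of no earlier proof that $\cac+\wkl$ does not imply $\rt^2_2$.

\subsection{Separating principles by fairness}

We follow the method of Lerman, Solomon and Towsner~\cite{LST}, in the form used by Patey~\cite{PateyTree} for the tree theorem. One builds an instance of the stronger principle which is \emph{fair}: if a $\Sigma^0_1$ formula holds of finite sets lying arbitrarily far, then the instance diagonalizes against some of these sets. In~\cite{PateyTree} the sets are arranged in a matrix. A requirement survives an application of the pigeonhole principle because the matrix can be taken twice as wide.

Here the sets are the vertices of a finite ordered graph. In place of widening a matrix, we pass to a Ramsey graph, using the theorem of Ne\v{s}et\v{r}il and R\"odl~\cite{NR} and Abramson and Harrington~\cite{AH}. This brings a new difficulty. A requirement now takes several successive extensions of a forcing condition, and we cannot compute which intermediate extensions are valid. We deal with this by guessing the instance anew at each step. The guesses may contradict one another, but the Ramsey graph lets us select extensions which are valid for all the guesses we keep (Lemmas~\ref{lem:amalg} and~\ref{lem:guess}).

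Several other ingredients are borrowed. Quantifying over all colorings in a $\Sigma^0_1$ question comes from~\cite{SS,DJ}. The induction on the exponent, through cohesive sets and sets with boundedly many colors, follows Wang~\cite{Wang}. Liu and Patey~\cite{LP} already diagonalize against transitive sets with pairs of finite sets on which the coloring is prescribed.

\subsection{Definitions and notation}

We identify $k\in\omega$ with $\{0,\dots,k-1\}$. We write $A<B$ if every element of $A$ is smaller than every element of $B$, and similarly $x<A$. We write $A\subseteq^*B$ if $A\setminus B$ is finite. The set $[X]^{\leq n}$ consists of the \emph{non-empty} subsets of $X$ with at most $n$ elements. Thus $[X]^{\leq 0}=\emptyset$.

\section{Patterns and finite instances}\label{sect:finite}

We begin with the finite combinatorics, which already shows why partial orders behave differently from tournaments.

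\begin{definition}[Pattern]
A \emph{pattern} of size $N$ is a function $q:[N]^2\to2$. A set $J=\{j_0<\dots<j_{m-1}\}\subseteq N$ \emph{induces} the pattern $p(a,b)=q(j_a,j_b)$. We then call $J$ a \emph{copy} of $p$ in $q$. The two patterns $p$ of size 3 with $p(0,1)=p(1,2)\neq p(0,2)$ are the \emph{cycles}.
\end{definition}

\begin{theorem}[Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, Abramson and Harrington~\cite{AH}]\label{thm:NR}
For every pattern $p$ and all $r,w\in\omega$, there is a pattern $q$, of some size $N$, with the following property. For every $r$-coloring of $[N]^{\leq w}$, there is a copy $J$ of $p$ in $q$ such that the color of a set $v\in[J]^{\leq w}$ depends only on the pattern induced by $v$.
\end{theorem}

The theorem is usually stated for colorings of the copies of a single ordered graph. The form above follows by applying it once for each pattern of size at most $w$.

Given a partial order $\leq_P$ on $\omega$ and integers $x<y$, let $r_P(x,y)\in\{<_P,>_P,\perp\}$ be the relation that $x$ bears to $y$, where $\perp$ is incomparability.

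\begin{lemma}\label{lem:order}
Let $p$ be a pattern of size $m$ containing copies of both cycles. Suppose that $x_0<\dots<x_{m-1}$ and $a_0,a_1$ satisfy $r_P(x_i,x_j)=a_{p(i,j)}$ for all $i<j<m$. Then $a_0=a_1$.
\end{lemma}
\begin{proof}
If both are $\perp$, we are done. Otherwise let $a_b\neq{\perp}$, and take $i<j<l$ with $p(i,j)=p(j,l)=b$ and $p(i,l)=1-b$. Transitivity gives $a_{1-b}=r_P(x_i,x_l)=a_b$.
\end{proof}

So a chain or an antichain can be made to carry any prescribed pattern, whereas a transitive set never carries a cycle. We need a similar statement for free and thin sets, with finite blocks in place of points.

\begin{definition}[Instance, large set]
An \emph{$(n,k)$-instance} on $X\subseteq\omega$ is a pair $c=(\chi,h)$, where $\chi:[X]^{\leq n}\to k$, and $h$ maps each $\sigma\in[X]^{\leq n}$ to a possibly empty subset of $X$ with at most $k$ elements. Its restriction $c\uh Y$ to $Y\subseteq X$ is given by $\chi(\sigma)$ and $h(\sigma)\cap Y$ for $\sigma\in[Y]^{\leq n}$.

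A set $Y\subseteq X$ is \emph{$h$-free} if $h(\sigma)\cap Y\subseteq\sigma$ for all $\sigma\in[Y]^{\leq n}$. It is \emph{$e$-good} if moreover $\chi$ takes at most $e$ values on $[Y]^{\leq n}$.

Let $\U$ be a family of non-empty finite sets. A finite set $B$ is \emph{$(n,e,K)$-large for $\U$} if every $(n,K)$-instance on $B$ has an $e$-good set which belongs to $\U$.
\end{definition}

\begin{definition}[Guessing sequence]
Fix $n,e,k\geq1$, a set $X$ and a function $K:\omega\to\omega$. A \emph{$K$-guessing sequence} of length $N$ is a sequence $(m_j,\gamma_j,B_j,\U_j)_{j<N}$ such that
\begin{itemize}
\item[(i)] $B_j$ is a finite subset of $X$, $m_j<B_j$, and $\max B_j\leq m_{j+1}$ if $j+1<N$;
\item[(ii)] $\gamma_j=(\chi_j,h_j)$ is an $(n,k)$-instance on $X\cap[0,m_j]$;
\item[(iii)] $\U_j$ is a family of non-empty subsets of $B_j$, and $B_j$ is $(n,e,K(m_j))$-large for $\U_j$.
\end{itemize}
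\end{definition}

No compatibility is assumed between the instances $\gamma_j$. Put
\[
\delta(n,e)=e^n\sum_{r=2}^{n+1}2^{r(r-1)/2},\qquad\text{so that }\delta(1,1)=2.
\]

\begin{lemma}\label{lem:amalg}
Fix $n,e,k\geq1$ and a pattern $p$. There are a pattern $q$, of some size $N$, and a computable function $K$ with the following property. For every $K$-guessing sequence of length $N$, there are a copy $J$ of $p$ in $q$ and sets $Y_j\in\U_j$ such that, with $W_l=\bigcup\{Y_j:j\in J,\ j<l\}$,
\begin{itemize}
\item[(a)] $W_l$ is $h_l$-free for every $l\in J$;
\item[(b)] the set $D=\bigcup_{l\in J}\chi_l([W_l]^{\leq n})$ has at most $\delta(n,e)$ elements;
\item[(c)] if $n=e=1$, there are $a_0,a_1<k$ such that $\chi_l(\{x\})=a_{q(j,l)}$ for all $j<l$ in $J$ and $x\in Y_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p'$ be obtained from $p$ by replacing each vertex with a class of $ke^n+1$ consecutive \emph{twins}. Pairs from different classes inherit their value from $p$, and pairs of twins get the value 0. Let $q$ be given by Theorem~\ref{thm:NR} for $p'$, with $r=2^{k+n+1}$ and $w=n+2$. Let $N$ be its size. The function $K$ is specified below.

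Consider a guessing sequence. Write $B_{<j}=\bigcup_{i<j}B_i$ and $\supp(V)=\{j<N:V\cap B_j\neq\emptyset\}$. For $j\leq N$, $l<N$ and $\sigma\in[B_{<l}]^{\leq n}$, let
\[
t_{j,l}(\sigma)=\bigl(\chi_l(\sigma),\ \supp(h_l(\sigma)),\ h_l(\sigma)\cap B_{<j}\bigr).
\]

\emph{Choosing the sets $Y_j$.} We choose $Y_{N-1},\dots,Y_0$ in this order. Once $Y_i$ is chosen for all $i\geq j$, define, for $l<N$, $\rho\subseteq B_{<j}$ and $u\subseteq[j,N)$,
\[
T_{j,l}(\rho,u)=\Bigl\{t_{j,l}(\rho\cup\tau):\tau\subseteq\bigcup_{i\geq j}Y_i,\ \supp(\tau)=u,\ \rho\cup\tau\in[B_{<l}]^{\leq n}\Bigr\}.
\]
We maintain the bound
\begin{equation}\label{eq:inv}
|T_{j,l}(\rho,u)|\leq e^{|u|}.
\end{equation}
It holds for $j=N$, where $u$ and $\tau$ are empty. Assume it for $j+1$. We define an instance on $B_j$. In this definition, $(l,\rho,u)$ ranges over the triples with $l<N$, $\rho\subseteq B_{<j}$ and $u\subseteq[j+1,N)$. Let $\pi\in[B_j]^{\leq n}$.
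\begin{itemize}
\item Let $T'_\pi(l,\rho,u)$ be obtained from $T_{j+1,l}(\rho\cup\pi,u)$ by intersecting the third coordinate of each element with $B_{<j}$. The color of $\pi$ is the function $T'_\pi$.
\item Let $h(\pi)$ be the set of all $x\in B_j$ which belong to the third coordinate of an element of some $T_{j+1,l}(\rho\cup\pi,u)$.
\end{itemize}
There are at most $a=N2^{m_j+1+N}$ triples $(l,\rho,u)$. All the sets $T'_\pi(l,\rho,u)$ are contained in one set of size at most $b=k2^{m_j+1+N}$. So there are at most $2^{ab}$ colors, and $|h(\pi)|\leq ake^N$ by~\eqref{eq:inv}. We let $K(m_j)$ be the larger of these two bounds. By largeness, this instance has an $e$-good set $Y_j\in\U_j$.

We check~\eqref{eq:inv} for $j$. If $j\notin u$, then $T_{j,l}(\rho,u)$ is an image of $T_{j+1,l}(\rho,u)$. If $j\in u$, it is the union of the sets $T'_\pi(l,\rho,u\setminus\{j\})$ for $\pi\in[Y_j]^{\leq n}$. At most $e$ of these sets are distinct, and each has size at most $e^{|u|-1}$.

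Let $Y=\bigcup_{j<N}Y_j$. The freeness of the sets $Y_j$ gives
\begin{equation}\label{eq:free}
h_l(\sigma)\cap Y_j\subseteq\sigma\qquad\text{for all }\sigma\in[Y\cap B_{<l}]^{\leq n}\text{ and }j\in\supp(\sigma).
\end{equation}
Indeed, with $\pi=\sigma\cap B_j$ and the map $h$ used at step $j$, we have $h_l(\sigma)\cap Y_j\subseteq h(\pi)\cap Y_j\subseteq\pi$.

\smallskip
\emph{Choosing the copy $J$.} For $l<N$ and $u\subseteq l$, let $\sigma$ range over the members of $[Y]^{\leq n}$ with support $u$. Let $C(u,l)$ be the set of the colors $\chi_l(\sigma)$, and let $M(u,l)\subseteq l$ be the union of the sets $\supp(h_l(\sigma))$. Both are empty unless $1\leq|u|\leq n$. By~\eqref{eq:inv} for $j=0$,
\[
|C(u,l)|\leq e^n\qquad\text{and}\qquad|M(u,l)|\leq ke^n.
\]
Given $v\in[N]^{\leq n+2}$, let $l=\max v$ and $u=v\setminus\{l\}$. Color $v$ by the set $C(u,l)$, together with the set of positions in $v$ of those $i\in u$ for which $i\in M(u\setminus\{i\},l)$. This uses at most $2^{k+n+1}$ colors. Take a copy of $p'$ on which the color depends only on the induced pattern. Let $J$ consist of one vertex from each of its classes of twins. Then $J$ is a copy of $p$.

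Let $l\in J$ and $u\subseteq J\cap l$ with $1\leq|u|\leq n$. We claim that $M(u,l)\cap J\subseteq u$. Suppose that $i\in(M(u,l)\cap J)\setminus u$. For each $i'$ in the class of $i$, the sets $u\cup\{i,l\}$ and $u\cup\{i',l\}$ induce the same pattern, with $i$ and $i'$ in the same position. Hence $M(u,l)$ contains the whole class, which has $ke^n+1$ elements. This is impossible. The claim and~\eqref{eq:free} give (a).

Within $J$, the set $C(u,l)$ depends only on the pattern induced by $u\cup\{l\}$. Counting the patterns of sizes $2,\dots,n+1$ gives (b). If $n=e=1$, then $C(\{j\},l)$ is a singleton depending only on $q(j,l)$, which gives (c).
\end{proof}

\section{The fairness property}\label{sect:fairness}

We now turn patterns into a property of oracles. The variable $U$ ranges over non-empty finite sets, given by canonical indices.

\begin{definition}[Fairness]
Fix $f:[\omega]^2\to2$. Non-empty finite sets $A_0<\dots<A_{m-1}$ \emph{realize} a pattern $p$ of size $m$ if $f(x,y)=p(i,j)$ whenever $i<j$, $x\in A_i$ and $y\in A_j$. A formula $\varphi(U)$ \emph{realizes} $p$ if it holds of all the terms of some sequence realizing $p$. It is \emph{essential} if for every $x$ it holds of some $A>x$.

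A set $Z$ is \emph{fair} for $f$ if every essential $\Sigma^{0,Z}_1$ formula realizes every pattern.
\end{definition}

Any set computable in a fair set is fair. Note also that a sequence realizing $p$ still does so if its terms are replaced by non-empty subsets.

\begin{lemma}\label{lem:f}
There is a computable stable coloring $f$ for which $\emptyset$ is fair.
\end{lemma}
\begin{proof}
Effectively list all pairs $(\varphi_e,p_e)$ of a $\Sigma^0_1$ formula and a pattern. Strategy $e$ keeps a finite list of sets, initially empty, and a marker $t_e$, initially $e$. Its list is \emph{incomplete} if its length is less than the size of $p_e$.

At stage $y$, look for the least $e<y$ with an incomplete list such that $\varphi_e(A)$ has been verified within $y$ steps for some $A\subseteq(t_e,y)$. If there is one, append such an $A$ to its list, empty the lists of all $e'>e$, and set $t_{e'}=\max(e',y)$ for all $e'\geq e$. Then define $f(x,y)$ for $x<y$. If some strategy $e$ has an incomplete list $A_0,\dots,A_{j-1}$ with $x\in A_i$, let $f(x,y)=p_e(i,j)$. Otherwise let $f(x,y)=0$.

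A newly appended set lies above every set that remains on a list, so $f$ is well defined. Suppose that strategy $e$ appends $A_j$ to the list $A_0,\dots,A_{j-1}$. Then this was its list throughout every stage $z\in A_j$, so $f(x,z)=p_e(i,j)$ for $x\in A_i$. Hence a complete list realizes $p_e$.

By induction on $e$, each list changes finitely often. If $\varphi_e$ is essential, then the final list of strategy $e$ is complete. Finally, $x$ can appear only on the lists of the strategies $e<x$, so $f$ is stable.
\end{proof}

From now on $f$ is this coloring, and ``fair'' means fair for $f$.

\begin{lemma}\label{lem:em}
No infinite transitive set for $f$ is fair.
\end{lemma}
\begin{proof}
If $H$ is infinite and transitive, then the $\Sigma^{0,H}_1$ formula ``$U\subseteq H$'' is essential and realizes no cycle.
\end{proof}

\begin{definition}[Fairness preservation]
A $\Pi^1_2$ statement \emph{preserves fairness} if for every fair set $Z$, each of its $Z$-computable instances has a solution $Y$ such that $Y\oplus Z$ is fair.
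\end{definition}

\begin{lemma}\label{lem:model}
Any countable family of statements which preserve fairness holds in an $\omega$-model of $\rca$ in which $\semo$ fails.
\end{lemma}
\begin{proof}
Start with $Z_0=\emptyset$. Let $Z_{i+1}=Y_i\oplus Z_i$ be fair, where $Y_i$ solves a $Z_i$-computable instance of one of the statements. Arrange that every instance computable in some $Z_i$ is eventually treated. The sets computable in some $Z_i$ form a Turing ideal satisfying all the statements. It contains $f$ and has only fair members, so $\semo$ fails by Lemma~\ref{lem:em}.
\end{proof}

\section{Separating the principles}\label{sect:separating}

Throughout this section, $Z$ denotes an arbitrary fair set. A \emph{reservoir} is an infinite set $X$ such that $X\oplus Z$ is fair.

Let $\varphi(G,U)$ be a $\Sigma^{0,Z}_1$ formula with a set variable $G$. For a finite set $F$, we write $\varphi[F,A]$ if $F\neq\emptyset$, $\max A\leq\max F$, and $\varphi(F,A)$ is verified within $\max F$ steps without querying $F$ above $\max F$. This relation is $Z$-computable, and it persists when elements above $\max F$ are added to $F$. For infinite $G$, the formula $\varphi(G,A)$ holds if and only if $\varphi[F,A]$ holds for some initial segment $F$ of $G$.

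The set $G\oplus Z$ is fair exactly when $G$ meets all the \emph{requirements}
\[
\mathcal R_{\varphi,p}:\qquad\varphi(G,U)\text{ is not essential, or it realizes }p.
\]

\subsection{Compactness and cohesiveness}

\begin{theorem}\label{thm:wkl}
Weak K\"onig's lemma preserves fairness.
\end{theorem}
\begin{proof}
By the relativized hyperimmune-free basis theorem~\cite{JS}, every non-empty $\Pi^{0,Z}_1$ class in $2^\omega$ has a member $P$ such that every $P\oplus Z$-computable function is bounded by a $Z$-computable one. Let $\varphi(U)$ be an essential $\Sigma^{0,P\oplus Z}_1$ formula. There is then a $Z$-computable function $g$ such that each interval $(x,g(x)]$ has a subset satisfying $\varphi$. Since $Z$ is fair, every pattern is realized by intervals of this form, and hence by $\varphi$.
\end{proof}

A family $\mathcal D$ of reservoirs is \emph{dense below $X$} if every reservoir contained in $X$ has a subset in $\mathcal D$.

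\begin{lemma}\label{lem:coh}
Let $\mathcal D_0,\mathcal D_1,\dots$ be dense below a reservoir $X_0$. There is a reservoir $C\subseteq X_0$ such that for every $i$, we have $C\subseteq^*Y$ for some $Y\in\mathcal D_i$.
\end{lemma}
\begin{proof}
We use Mathias conditions $(F,X)$, where $F\subseteq X_0$ is finite, $X\subseteq X_0$ is a reservoir and $F<X$. An extension adds to $F$ finitely many elements of $X$ and shrinks $X$. We can always enlarge $F$, and move $X$ into a given $\mathcal D_i$. So it suffices to force a given requirement $\mathcal R_{\varphi,p}$.

Suppose that for some finite $E\subseteq X$ and some $x$, there are no finite $E'\subseteq X$ above $E$ and $A>x$ with $\varphi[F\cup E\cup E',A]$. Then adding $E$ to $F$ forces $\varphi(G,U)$ not to be essential. Otherwise, $X\oplus Z$ computes subsets $E_0<E_1<\cdots$ of $X$ and sets $A_i>i$ with $\varphi[F\cup E_0\cup\dots\cup E_i,A_i]$. By fairness of $X\oplus Z$, some of the sets $A_0,\dots,A_i$ realize $p$ when $i$ is large. We then add $E_0\cup\dots\cup E_i$ to $F$.
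\end{proof}

An instance $(\chi,h)$ is \emph{$Z$-computable} if $\chi$ and the relation $x\in h(\sigma)$ are. We shall prove the following two assertions by a simultaneous induction on $n$, for suitable bounds $d$.
\begin{itemize}
\item $\mathrm S(n,d)$: for every fair $Z$, every infinite $Z$-computable $X$ and every $k$, each $(n,k)$-instance on $X$ has an infinite $d$-good set $Y$ such that $Y\oplus Z$ is fair.
\item $\mathrm W(n,d)$: the same, for $Z$-computable instances only.
\end{itemize}
We can use them inside any reservoir $X$, by replacing $Z$ with $X\oplus Z$.

\begin{lemma}\label{lem:SW}
For $n\geq1$, $\mathrm S(n-1,d)$ implies $\mathrm W(n,d+1)$. In particular, $\mathrm W(1,1)$ holds.
\end{lemma}
\begin{proof}
Let $(\chi,h)$ be a $Z$-computable $(n,k)$-instance on $X$. Let $\sigma$ range over the subsets of $X$ of size less than $n$, including $\emptyset$. By Lemma~\ref{lem:coh}, there is a reservoir $C\subseteq X$ such that for all $\sigma$ and $x$, both $\chi(\sigma\cup\{y\})$ and the truth value of $x\in h(\sigma\cup\{y\})$ are constant for large $y\in C$. Let $\chi^*(\sigma)$ be the limit color, and let $h^*(\sigma)$ be the set of those $x\in C$ for which the limit value is true. Then $|h^*(\sigma)|\leq k$.

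By $\mathrm S(n-1,d)$, some reservoir $Y\subseteq C\setminus h^*(\emptyset)$ is $d$-good for $(\chi^*,h^*)$. Let $D=\chi^*([Y]^{\leq n-1})\cup\{\chi^*(\emptyset)\}$. If a finite set $F\subseteq Y$ is $h$-free and has all its $\chi$-colors in $D$, then the same is true of $F\cup\{y\}$ for all large $y\in Y$. This property of finite sets is $Z$-computable, so $Y\oplus Z$ computes an infinite $(d+1)$-good set.

The last assertion follows because $\mathrm S(0,0)$ is trivial.
\end{proof}

\begin{lemma}\label{lem:large}
Assume $\mathrm W(n,e)$. Let $X$ be a reservoir and let $\U$ be an $X\oplus Z$-computable family of non-empty finite sets. Suppose that every reservoir contained in $X$ has a subset in $\U$. Then for every $K\geq1$, some finite $B\subseteq X$ is $(n,e,K)$-large for $\U$.
\end{lemma}
\begin{proof}
Code an instance by the graph of $\chi$ and the relation $x\in h(\sigma)$. The $(n,K)$-instances on $X$ with no $e$-good set in $\U$ form a $\Pi^{0,X\oplus Z}_1$ class in $2^\omega$. If no set $X\cap[0,m]$ is large, then this class is non-empty by compactness. By Theorem~\ref{thm:wkl}, it has a member $c$ such that $c\oplus X\oplus Z$ is fair. By $\mathrm W(n,e)$, some reservoir $Y\subseteq X$ is $e$-good for $c$. But $Y$ has a subset in $\U$, and this subset is also $e$-good, a contradiction.
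\end{proof}

\subsection{Guessing the instance}

Our remaining constructions build finitely many sets at once, one for each \emph{side}. The next definition isolates what they have in common.

\begin{definition}[Scheme]
Fix $n,e,k\geq1$ such that $\mathrm W(n,e)$ holds. A \emph{scheme} on a reservoir $X$ consists of an arbitrary $(n,k)$-instance $c$ on $X$, a finite non-empty set $S$ of sides, and three $X\oplus Z$-computable relations:
\begin{center}
``$E$ is an \emph{$s$-piece}'',\qquad ``$E$ is \emph{$s$-valid} for $\gamma$'',\qquad ``$\gamma$ is \emph{legal} for $B$''.
\end{center}
Here $s\in S$, the sets $E,B\subseteq X$ are finite, and $\gamma$ is an $(n,k)$-instance on a finite subset of $X$. Validity is defined when $E$ lies in this subset, and it depends only on $\gamma\uh E$. Thus validity for $c$ makes sense. We require the following.
\begin{itemize}
\item[(A)] For every $m$, the instance $c\uh(X\cap[0,m])$ is legal for every $B$ whose minimum is sufficiently large.
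\item[(B)] For every pattern $p$, there are a pattern $q$, of some size $N$, and a computable $K$ as follows. Consider a $K$-guessing sequence of length $N$ in which each $\gamma_j$ is legal for $B_j$. Then there are a side $s$, a copy $J$ of $p$ in $q$ and sets $Y_j\in\U_j$ such that, for each $l\in J$ and each choice of $s$-pieces $E_j\subseteq Y_j$ for $j\in J\cap l$, the union of these pieces is $s$-valid for $\gamma_l$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:guess}
Consider a scheme on $X$. For each side $s$, fix a finite set $F_s<X$ and a requirement $\mathcal R_{\varphi_s,p_s}$. There are a side $s$, a finite set $E\subseteq X$ which is $s$-valid for $c$, and a reservoir $Y\subseteq X$ above $E$, with the following property. If $H\subseteq Y$ is infinite and all its finite subsets are $s$-pieces, then $F_s\cup E\cup H$ meets $\mathcal R_{\varphi_s,p_s}$.
\end{lemma}

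\begin{proof}
Call a finite set $E\subseteq X$ \emph{$s$-successful} if the formula $\varphi_s[F_s\cup E,U]$ realizes $p_s$. This is decidable from $Z$, as $f$ is computable. If some $E$ is both $s$-successful and $s$-valid for $c$, we take for $Y$ the part of $X$ above $E$. So we may assume:
\begin{itemize}
\item[(1)] For each $s$, no set which is $s$-valid for $c$ is $s$-successful.
\end{itemize}
We may also assume:
\begin{itemize}
\item[(2)] For each $s$, each $E$ which is $s$-valid for $c$, each reservoir $Y\subseteq X$ above $E$ and each $x$, there are an $s$-piece $E'\subseteq Y$ and a set $A>x$ such that $\varphi_s[F_s\cup E\cup E',A]$.
\end{itemize}
Indeed, if $s,E,Y,x$ is a counterexample, then $\varphi_s(F_s\cup E\cup H,U)$ is not essential for any $H$ as in the statement. We derive a contradiction from (1) and (2).

Let $p$ be a pattern which has, for each $s$, a copy of $p_s$ avoiding its last vertex. Let $q$, $N$ and $K$ be given by (B) for $p$.

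\smallskip
\emph{An infinite sequence of guesses.} Let $m_0$ bound all the sets $F_s$. Given $m_t$, search for an $(n,k)$-instance $\gamma_t$ on $X\cap[0,m_t]$ and a finite set $B_t\subseteq X$ above $m_t$ such that
\begin{itemize}
\item[(i)] $\gamma_t$ is legal for $B_t$;
\item[(ii)] for each $s$, no set which is $s$-valid for $\gamma_t$ is $s$-successful;
\item[(iii)] $B_t$ is $(n,e,K(m_t))$-large for the family $\U_t$ of its non-empty subsets $Y$ with the following property: for each $s$ and each $E$ which is $s$-valid for $\gamma_t$, there are an $s$-piece $E'\subseteq Y$ and a set $A>m_t$ such that $\varphi_s[F_s\cup E\cup E',A]$.
\end{itemize}
Then put $m_{t+1}=\max B_t$ and $I_t=(m_t,m_{t+1}]$. The sets $A$ in (iii) are contained in $I_t$, by the definition of the bracket notation.

The three conditions are decidable from $X\oplus Z$. To see that the search halts, consider the correct guess $c\uh(X\cap[0,m_t])$. It satisfies (ii) by (1). Only finitely many pairs $(s,E)$ occur in (iii). So by (2), every reservoir contained in $X$ and lying above $m_t$ has a finite subset with the property in (iii). Lemma~\ref{lem:large}, applied to a tail of $X$ given by (A), yields a set $B_t$ satisfying (i) and (iii). The search may of course return an incorrect guess first.

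\smallskip
\emph{Using fairness.} The sequence $(I_t)$ is computable in the fair set $X\oplus Z$, so $N$ of these intervals realize $q$. Keep only the corresponding terms, and renumber them $0,\dots,N-1$. They form a $K$-guessing sequence with legal guesses. Let $s$, $J$ and the sets $Y_j$ be given by (B), and let $l=\max J$.

Going through the elements $j$ of $J\cap l$ in increasing order, we choose an $s$-piece $E_j\subseteq Y_j$ and a set $A_j\subseteq I_j$. Let $E_{<j}$ be the union of the pieces chosen before step $j$. By (B), it is $s$-valid for $\gamma_j$. Since $Y_j\in\U_j$, we can choose $E_j$ and $A_j$ such that $\varphi_s[F_s\cup E_{<j}\cup E_j,A_j]$.

At the end, $\varphi_s[F_s\cup E_{<l},A_j]$ holds for all $j\in J\cap l$. These sets $A_j$ realize the pattern obtained from $p$ by deleting its last vertex, so some of them realize $p_s$. Thus $E_{<l}$ is $s$-successful. By (B), it is also $s$-valid for $\gamma_l$. This contradicts (ii).
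\end{proof}

We use this lemma with the usual pairing argument. Suppose that for every tuple of requirements $(\mathcal R_s)_{s\in S}$, there is a side $s$ such that $G_s$ meets $\mathcal R_s$. Then some $G_s$ meets all requirements, since otherwise we could pick a failed requirement on each side.

\subsection{Chains and antichains}

\begin{theorem}\label{thm:cac}
$\cac$ preserves fairness.
\end{theorem}
\begin{proof}
Let $\leq_P$ be a $Z$-computable partial order on $\omega$. We view $r_P$ as a 3-coloring, and call a set \emph{$s$-homogeneous} if all its pairs have color $s$. By Lemma~\ref{lem:coh}, there is a reservoir $X_0$ such that $\chi(x)=\lim_{y\in X_0}r_P(x,y)$ exists for every $x$. Shrink $X_0$ so that the set $S=\chi(X_0)$ is minimal. Then $\chi$ takes all the values in $S$ on every reservoir contained in $X_0$.

\smallskip
\emph{The scheme.} On a reservoir $X\subseteq X_0$, take $n=e=1$, $k=3$, the set of sides $S$, and the instance $c$ given by $\chi$ and the map with constant value $\emptyset$. We identify singletons with their elements. For a finite instance $\gamma$ with coloring $\chi_\gamma$, define:
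\begin{itemize}
\item $E$ is an $s$-piece if it is $s$-homogeneous;
\item $E$ is $s$-valid for $\gamma$ if it is $s$-homogeneous and $\chi_\gamma(x)=s$ for all $x\in E$;
\item $\gamma$ is legal for $B$ if $r_P(x,y)=\chi_\gamma(x)\in S$ for all $x$ in its domain and all $y\in B$.
\end{itemize}
Property (A) is clear. For (B), enlarge the given pattern so that it contains both cycles, and apply Lemma~\ref{lem:amalg}. By (c) and legality,
\[
r_P(x,y)=\chi_l(x)=a_{q(j,l)}\in S\qquad\text{for }j<l\text{ in }J,\ x\in Y_j,\ y\in Y_l.
\]
Lemma~\ref{lem:order}, applied to one point from each $Y_j$, shows that $a_0=a_1$. Let $s$ be this value. A union of $s$-pieces $E_j\subseteq Y_j$, for $j\in J\cap l$, is then $s$-homogeneous, and $\chi_l$ has the value $s$ on it. Restricting $J$ to a copy of the original pattern gives (B).

\smallskip
\emph{The construction.} A condition is a tuple $((F_s)_{s\in S},X)$, where $X\subseteq X_0$ is a reservoir, each $F_s<X$ is finite and $s$-homogeneous, and $r_P(x,y)=s$ for all $x\in F_s$ and $y\in X$. If $E\subseteq X$ is $s$-valid for $c$, we obtain a new condition by adding $E$ to $F_s$ and removing finitely many elements from $X$. In particular, each $F_s$ can be enlarged, since $\chi$ takes the value $s$ on $X$.

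Start with empty sets $F_s$ and the reservoir $X_0$. Alternate between enlarging all the sets $F_s$ and applying Lemma~\ref{lem:guess} to the next tuple of requirements. In the latter case we add $E$ to $F_s$ and continue with a tail of $Y$. In the limit we get an infinite $s$-homogeneous set $G_s$ for each $s\in S$. By the pairing argument, some $G_s\oplus Z$ is fair.
\end{proof}

\subsection{Free sets and thin sets}

We first treat instances for which a finite set has a controlled interaction with distant elements.

\begin{definition}[Tame instance]
Let $D_0\subseteq k$. An $(n,k)$-instance $(\chi,h)$ on $X$ is \emph{$D_0$-tame} if every finite $F\subseteq X$ has a threshold $t(F)$, bounding $F$, with the following property. For all $\sigma\subseteq F$ and all non-empty $\tau\subseteq X$ with $\tau>t(F)$ and $|\sigma\cup\tau|\leq n$,
\[
h(\sigma\cup\tau)\cap F\subseteq\sigma,\qquad\text{and}\qquad\chi(\sigma\cup\tau)\in D_0\ \text{ if }\sigma\neq\emptyset.
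\]
\end{definition}

Neither the instance nor the function $t$ is assumed to be computable.

\begin{lemma}\label{lem:tame}
Assume $\mathrm W(n,e)$, where $n,e\geq1$. Every $D_0$-tame $(n,k)$-instance $(\chi,h)$ on a reservoir $X_0$ has a $(\delta(n,e)+|D_0|)$-good reservoir.
\end{lemma}
\begin{proof}
Shrink $X_0$ so that the set $D_1$ of colors of its singletons is minimal. The sides are the sets $D\subseteq k$ such that $|D|\leq\delta(n,e)$ and $D\cap D_1\neq\emptyset$. A condition is a tuple $((F_D)_D,X)$, where $X\subseteq X_0$ is a reservoir and, for each side $D$,
\begin{itemize}
\item $F_D\subseteq X_0$ is finite and $h$-free, and $\chi([F_D]^{\leq n})\subseteq D\cup D_0$;
\item $X>t(F_D)$, and $X\cap h(\sigma)=\emptyset$ for all $\sigma\in[F_D]^{\leq n}$.
\end{itemize}

\emph{The scheme.} Given a condition, define for $\tau\in[X]^{\leq n}$
\[
h'(\tau)=X\cap\bigcup\Bigl\{h(\sigma\cup\tau):\sigma\subseteq\bigcup_DF_D,\ |\sigma\cup\tau|\leq n\Bigr\}.
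\]
Then $c=(\chi,h')$ is an $(n,k')$-instance on $X$ for some $k'\geq k$. Declare every finite set to be a $D$-piece. A set $E$ is $D$-valid for $\gamma=(\chi_\gamma,h_\gamma)$ if it is $h_\gamma$-free and $\chi_\gamma([E]^{\leq n})\subseteq D$. The instance $\gamma$ is legal, for any $B$, if $\chi_\gamma$ takes its values in $k$ and maps singletons into $D_1$.

Property (A) is clear. Property (B) follows from parts (a) and (b) of Lemma~\ref{lem:amalg}, after enlarging the pattern to size at least 2. Indeed, by legality the set $D$ in (b) is contained in $k$ and meets $D_1$, so it is a side.

\smallskip
\emph{The construction.} Let $E\subseteq X$ be $D$-valid for $c$. We check that $F_D\cup E$ is $h$-free and has its colors in $D\cup D_0$. Consider $\sigma\subseteq F_D$ and $\tau\subseteq E$ with $1\leq|\sigma\cup\tau|\leq n$. The case $\tau=\emptyset$ is covered by the definition of a condition. If $\tau\neq\emptyset$, then $h(\sigma\cup\tau)\cap F_D\subseteq\sigma$ by tameness, and $h(\sigma\cup\tau)\cap E\subseteq h'(\tau)\cap E\subseteq\tau$. The color of $\sigma\cup\tau$ is in $D$ if $\sigma=\emptyset$, and in $D_0$ otherwise.

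So adding $E$ to $F_D$ and removing finitely many elements from $X$ gives a condition. Each $F_D$ can be enlarged in this way, because by minimality of $D_1$, some singleton of $X$ has its color in $D$. Exactly as in Theorem~\ref{thm:cac}, Lemma~\ref{lem:guess} and the pairing argument now give a side $D$ and an infinite $h$-free set $G_D$, with colors in $D\cup D_0$, such that $G_D\oplus Z$ is fair.
\end{proof}

Define $d_0=0$ and $d_n=\delta(n,d_{n-1}+1)+d_{n-1}^2$. Note that $d_1=2$.

\begin{theorem}\label{thm:S}
$\mathrm S(n,d_n)$ holds for every $n$.
\end{theorem}
\begin{proof}
The case $n=0$ is trivial. Let $n\geq1$ and $d=d_{n-1}$, and assume $\mathrm S(n-1,d)$. By Lemma~\ref{lem:SW}, we have $\mathrm W(n,d+1)$, so Lemma~\ref{lem:tame} applies with $e=d+1$. It suffices to treat $\chi$ and $h$ one after the other.

\smallskip
\emph{Step 1: every finite coloring $\chi$ of $[X]^{\leq n}$, where $X$ is a reservoir, takes at most $d_n$ values on some reservoir contained in $X$.}

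Fix $\sigma\in[X]^{\leq n-1}$. Consider the reservoirs $Y>\sigma$ such that $\tau\mapsto\chi(\sigma\cup\tau)$ takes at most $d$ values on $[Y]^{\leq n-|\sigma|}$. By $\mathrm S(n-1,d)$, they are dense below $X$. Lemma~\ref{lem:coh} therefore gives a reservoir $C\subseteq X$ and, for each $\sigma$, a set $L(\sigma)$ of at most $d$ colors, such that $\chi(\sigma\cup\tau)\in L(\sigma)$ for all $\tau\in[C]^{\leq n-|\sigma|}$ with $\min\tau$ sufficiently large.

The map $L$ is itself a finite coloring of $[C]^{\leq n-1}$. By $\mathrm S(n-1,d)$, it takes at most $d$ values on some reservoir $X_0\subseteq C$. Let $D_0$ be the union of these values, so that $|D_0|\leq d^2$. On $X_0$, the instance given by $\chi$ and the map with constant value $\emptyset$ is $D_0$-tame. Lemma~\ref{lem:tame} completes this step.

\smallskip
\emph{Step 2: for every $(n,k)$-instance $(\chi,h)$ on a reservoir $X$, some reservoir contained in $X$ is $h$-free.}

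Fix $m\in\omega$ and a possibly empty set $\sigma\subseteq X$ with $|\sigma|<n$. Consider the reservoirs $Y>\sigma$ such that $\tau\mapsto h(\sigma\cup\tau)\cap[0,m]$ takes at most $d_n$ values on $[Y]^{\leq n-|\sigma|}$. By Step 1, they are dense below $X$. Let $C$ be given by Lemma~\ref{lem:coh} for all these families.

Let $h^*(\sigma)$ be the set of all $x\in C$ such that $x\in h(\sigma\cup\tau)$ for sets $\tau\in[C]^{\leq n-|\sigma|}$ with arbitrarily large minimum. By the choice of $C$, we have $|h^*(\sigma)\cap[0,m]|\leq kd_n$ for every $m$. Hence $|h^*(\sigma)|\leq kd_n$. By $\mathrm S(n-1,d)$, there is an $h^*$-free reservoir $X_0\subseteq C\setminus h^*(\emptyset)$.

Let $F\subseteq X_0$ be finite, let $\sigma\subseteq F$ have size less than $n$, and let $x\in F\setminus\sigma$. Then $x\notin h^*(\sigma)$, so $x\notin h(\sigma\cup\tau)$ for all $\tau\in[X_0]^{\leq n-|\sigma|}$ with $\min\tau$ sufficiently large. There are only finitely many such pairs $(\sigma,x)$. Thus $h$, together with a constant coloring, is a tame instance on $X_0$. Lemma~\ref{lem:tame} gives an $h$-free reservoir.
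\end{proof}

\begin{corollary}\label{cor:fs}
For every $n\geq1$, the statements $\fs^n$ and $\ts^n_k$ for $k>d_n$ preserve fairness. So does $\ts^2_3$.
\end{corollary}
\begin{proof}
Given an instance $g$ of $\fs^n$, apply Theorem~\ref{thm:S} with $h(\sigma)=\{g(\sigma)\}$ if $|\sigma|=n$, and $h(\sigma)=\emptyset$ otherwise. Given an instance of $\ts^n_k$, apply it with any coloring $\chi$ extending that instance.

Let $g:[\omega]^2\to3$ be $Z$-computable. By Lemma~\ref{lem:coh}, there is a reservoir $C$ such that $\lim_{y\in C}g(x,y)$ exists for all $x$. By $\mathrm S(1,2)$, there is a reservoir $Y\subseteq C$ on which these limits lie in a set $D$ of two colors. For any finite $F\subseteq Y$, all large $y\in Y$ satisfy $g(x,y)\in D$ for every $x\in F$. So $Y\oplus Z$ computes an infinite set $H$ with $g([H]^2)\subseteq D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:wkl}, Theorem~\ref{thm:cac} and Corollary~\ref{cor:fs}, weak K\"onig's lemma, $\cac$, $\ts^2_3$, every $\fs^n$ and every $\ts^n_k$ with $k>d_n$ preserve fairness. Lemma~\ref{lem:model} gives an $\omega$-model of all of them in which $\semo$ fails. Each of $\emo$, $\srt^2_2$ and $\rt^2_2$ implies $\semo$, so they fail as well.
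\end{proof}

\section{Questions}

Our bound on the number of colors is optimal for pairs. We made no attempt to optimize it for higher exponents.

\begin{question}
For $n\geq3$, what is the least $k$ such that $\ts^n_k+\cac$ does not imply $\rt^2_2$?
\end{question}

Lemma~\ref{lem:large} uses weak K\"onig's lemma, so the method says nothing about the consequences of that principle. One of them is Flood's Ramsey-type weak K\"onig's lemma~\cite{Flood}, which also follows from $\rt^2_2$.

\begin{question}
Does $\fs+\cac$ imply the Ramsey-type weak K\"onig's lemma?
\end{question}

\end{document}
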